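\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\newcommand{\HH}{\mathcal H}
\newcommand{\CC}{\mathcal C}
\newcommand{\TT}{\mathcal T}
\title{An elementary computation of the multifractal spectrum of Takagi-type functions on beta-expansion cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Nicolay has determined the multifractal spectrum of the Takagi-type functions whose tents are carried by beta-expansion cylinders. We give a short, self-contained proof of this theorem, including its assertions on the Hausdorff measure, Lebesgue measure and category of the level sets. The original proof relies on the mass transference principle and on a theorem about the distribution of full cylinders. We replace the former by a brief argument with the Borel--Cantelli lemma and Baire's theorem, and we do not need the latter. No Cantor construction or mass distribution is involved. The proof also covers the previously excluded bases, for which the remainders of the expansion of $1$ have an infinite upper decay rate.
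\end{abstract}

\noindent Keywords: Takagi-type functions; beta-expansions; multifractal spectrum; Hausdorff measure; Baire category.\\
\noindent 2020 MSC: 26A16; 28A78, 28A80, 11A63.

\section*{Introduction}
Takagi's nowhere differentiable function is a sum of tents erected on the dyadic intervals. Nicolay \cite{N} has recently studied an analogue in a real base $\beta>1$,
\[
 \TT_{\beta,\alpha}=\sum_{n\ge0}\beta^{-\alpha n}\sum_{I\in\CC_n}\tau_I
 \qquad(0<\alpha\le1),
\]
where $\CC_n$ is the partition of $[0,1]$ according to the first $n$ greedy digits and $\tau_I$ is the symmetric tent of height $1/2$ on $I$. The main result of that paper, \cite[Theorem~3.2]{N}, describes the level sets of the pointwise H\"older exponent through one number $\lambda$, assumed finite, which measures how closely the orbit of $1$ approaches $0$. If $\lambda=0$, the exponent equals $\alpha$ everywhere. Otherwise it ranges over $[\alpha/(1+\lambda),\alpha]$, the dimension of the level sets increases affinely from $0$ to $1$, and each intermediate level set has infinite Hausdorff measure, in its own dimension, inside every interval.

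We give a simpler proof of the whole theorem. The exponent is small exactly at the points that are infinitely often close to a very short cylinder (Proposition~\ref{prop:holder}). The length of a cylinder can be read from the order at which its right endpoint first appears (Lemma~\ref{lem:rank}). This yields one inequality, which both counts and locates the short cylinders (Lemma~\ref{lem:short}).

The main simplification concerns the lower bound for Hausdorff measure (Lemma~\ref{lem:baire}). If the $G_\delta$ set under study had finite $d$-dimensional measure with $d<1$, it would miss a closed set $F$ of positive length whose gaps $G$ satisfy $\sum|G|^d<\infty$. By the Borel--Cantelli lemma, the open sets defining the $G_\delta$ set are nevertheless dense in $F$, and this contradicts Baire's theorem. The spectrum follows (Theorem~\ref{thm:main}), and the assumption $\lambda<\infty$ turns out to be unnecessary.

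Lemma~\ref{lem:baire} is a one-dimensional form of the mass transference principle of Beresnevich and Velani \cite{BV}, and we claim no novelty for its statement. The corresponding dimension bound goes back to Jaffard \cite{J}. Stability under countable intersections belongs to the theory begun by Falconer \cite{F}; see Durand \cite{D} and He \cite{He}. Simplified proofs of the general principle are due to Hussain and Simmons \cite{HS}, who distribute mass on a tree of balls, and to Eriksson-Bique \cite{EB} and He \cite{He}, who estimate Hausdorff contents. We have not seen the argument by gaps elsewhere, although category arguments inside a well-chosen closed set are familiar from the theory of $\sigma$-porous sets; see Zaj\'{\i}\v{c}ek \cite{Z}.

The structure of the cylinders goes back to Parry \cite{P}, and Fan and Wang \cite{FW} carried out the multifractal analysis of their lengths. Section~\ref{sec:comparison} records which ideas we take from \cite{N} and which steps disappear. None of the papers cited is used as a step in the proof.

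\section{Series of tents and their pointwise regularity}\label{sec:regularity}
Fix $\beta>1$ and $0<\alpha\le1$. We write $|A|$ for the Lebesgue measure of $A$, $\HH^d$ for Hausdorff measure, and $B(x,r)=(x-r,x+r)$. By convention, $\dim_H\varnothing=-\infty$.

In this section, $(\CC_n)_{n\ge0}$ may be any sequence of finite partitions of $[0,1]$ into nondegenerate closed intervals with disjoint interiors, such that $\CC_{n+1}$ refines $\CC_n$ and $\max_{I\in\CC_n}|I|=O(\beta^{-n})$. For $I=[a,b]$, let $\tau_I(x)=\min\{x-a,b-x\}/|I|$ on $I$ and $\tau_I=0$ elsewhere. Put
\[
 \phi_n=\sum_{I\in\CC_n}\tau_I,\qquad f=\sum_{n\ge0}\beta^{-\alpha n}\phi_n .
\]
Each $\phi_n$ is continuous with values in $[0,1/2]$. On an interval $I\in\CC_n$ it is concave, with slopes $\pm1/|I|$.

The H\"older exponent $h(x)$ is the supremum of those $s>0$ for which some polynomial $P$ of degree less than $s$ satisfies $f(y)-P(y-x)=O(|y-x|^s)$ as $y\to x$ in $[0,1]$. It is $0$ if there is no such $s$.

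For $p>0$, call $I\in\CC_n$ \emph{$p$-short} (at order $n$) if $|I|\le\beta^{-pn}$, and set
\begin{equation}\label{eq:W}
 O_{p,N}=\bigcup_{n\ge N}\ \bigcup_{\substack{I\in\CC_n\\ p\text{-short}}}
 \{x\in\mathbb R:\dist(x,I)<\beta^{-pn}\},
 \qquad W_p=\bigcap_{N\ge1}O_{p,N}.
\end{equation}
The sets $O_{p,N}$ are open. We have $W_p\subset[0,1]$, with equality when $p<1$.

\begin{proposition}\label{prop:holder}
Let $p>1/2$. Then $h\le\alpha/p$ on $W_p$, and $h\ge\alpha/p$ on $[0,1]\setminus W_p$. In particular, $h\le\alpha$ everywhere.
\end{proposition}
\begin{proof}
For $I=[a,b]\in\CC_n$, write $\Delta_Ig=g(\frac{a+b}2)-\frac12(g(a)+g(b))$. Then $\Delta_I\phi_n=1/2$. Moreover $\Delta_I\phi_k\ge0$ for $k<n$ by concavity, and for $k>n$ because $\phi_k(a)=\phi_k(b)=0$. Hence
\begin{equation}\label{eq:chord}
 \Delta_If\ge\tfrac12\beta^{-\alpha n}.
\end{equation}
Suppose that $x\in W_p$ and $h(x)>\alpha/p$. Since $\alpha/p<2$, discarding the terms of degree at least $2$ in an approximating polynomial gives an affine function $\ell$ and some $s>\alpha/p$ with $f(y)-\ell(y)=O(|y-x|^s)$. For infinitely many $n$, some $I\in\CC_n$ lies in $B(x,2\beta^{-pn})$, so that $\Delta_If=\Delta_I(f-\ell)=O(\beta^{-psn})$. This contradicts \eqref{eq:chord} and proves the first bound. Letting $p\uparrow1$ gives $h\le\alpha$.

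Now let $x\in[0,1]\setminus W_p$. Then $p\ge1$, and $x\notin O_{p,N}$ for some $N$. Fix $0<s<\alpha/p$, so that $s<1$. For $n\ge N$, no $p$-short interval of order $n$ meets $B(x,\beta^{-pn})$, so the slopes of $\phi_n$ in this ball are at most $\beta^{pn}$ in absolute value. As $0\le\phi_n\le1/2$, every $y\in[0,1]$ satisfies
\begin{equation}\label{eq:slope}
 |\phi_n(y)-\phi_n(x)|\le\min\{1,\beta^{pn}|y-x|\}\le\beta^{psn}|y-x|^s .
\end{equation}
The series $\sum_n\beta^{(ps-\alpha)n}$ converges, and $\phi_0,\ldots,\phi_{N-1}$ are Lipschitz. Thus $f(y)-f(x)=O(|y-x|^s)$, which proves the second bound.
\end{proof}

\begin{remark}
The proposition contains the pointwise formula of \cite[Theorem~1.4]{N}. Indeed, put
\[
 \delta_n(x)=\min_{I\in\CC_n}\bigl(|I|+\dist(x,I)\bigr),\qquad
 Q=\limsup_{n\to\infty}\frac{-\log_\beta\delta_n(x)}n\in[1,\infty].
\]
Then $x\in W_p$ for $p<Q$ and $x\notin W_p$ for $p>Q$, whence $h(x)=\alpha/Q$. We shall not need this formula.
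\end{remark}

\section{Short beta-expansion cylinders}\label{sec:cylinders}
Let $T(x)=\beta x-\lfloor\beta x\rfloor$. The $n$th greedy digit of $x\in[0,1)$ is $\lfloor\beta T^{n-1}(x)\rfloor$. From now on, $\CC_n$ consists of the cylinders of order $n$, that is, the closures of the nonempty sets obtained by fixing the first $n$ digits. Thus $f=\TT_{\beta,\alpha}$.

Suppose that $T^n(x)=\beta^n(x-a)$ on $[a,b)$, and put $a_i=a+i\beta^{-n-1}$. On $[a,b)\cap[a_i,a_{i+1})$ the next digit is $i$, and $T^{n+1}(x)=\beta^{n+1}(x-a_i)$. By induction, the cylinders obey the following rule.
\begin{quote}
One has $\CC_0=\{[0,1]\}$. To obtain $\CC_{n+1}$, cut each interval of $\CC_n$, from left to right, into pieces of length $\beta^{-n-1}$, the last piece being possibly shorter.
\end{quote}
In particular, cylinders of order $n$ have length at most $\beta^{-n}$, and Section~\ref{sec:regularity} applies.

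Let $\widetilde T(r)$ be the number in $(0,1]$ congruent to $\beta r$ modulo $1$. If a cylinder of order $n$ has length $\beta^{-n}r$, its last piece has length $\beta^{-n-1}\widetilde T(r)$. Define
\[
 t_j=-\log_\beta\widetilde T^j(1)\ge0,\qquad
 \lambda=\lambda(\beta)=\limsup_{j\to\infty}\frac{t_j}j\in[0,\infty].
\]
If the greedy expansion of $1$ is infinite, then $T^j(1)$ never vanishes and equals $\widetilde T^j(1)$. If it is finite, then $\widetilde T^j(1)$ is periodic and $\lambda=0$. In both cases $\lambda$ is the parameter of \cite{N}.

Let $e$ be the right endpoint of a cylinder. Its \emph{rank} is the least order of a cylinder with right endpoint $e$.

\begin{lemma}\label{lem:rank}
If $e$ has rank $m$, then for every $j\ge0$ it is the right endpoint of a cylinder of order $m+j$ and length $\beta^{-(m+j+t_j)}$. At most $\beta^m$ points have rank $m$.
\end{lemma}
\begin{proof}
The cylinder of order $m$ ending at $e$ has length $\beta^{-m}$: either $m=0$, or it is not the last piece of its parent. At each later order, the cylinder ending at $e$ is the last piece of the preceding one, which gives the length. Finally, $[0,1]$ contains at most $\beta^m$ nonoverlapping intervals of length $\beta^{-m}$.
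\end{proof}

When $\lambda>0$, set
\[
 \sigma(p)=\frac1p\Bigl(1-\frac{p-1}\lambda\Bigr)\qquad(1\le p\le1+\lambda),
\]
to be read as $\sigma(p)=1/p$ if $\lambda=\infty$, with $1/\infty=0$. This function decreases continuously and strictly from $1$ to $0$.

For $0<d<1$, say that an open set $O\subset\mathbb R$ is \emph{$d$-dense} if, for every $x\in[0,1]$, there are balls $B(e,r)\subset O$ of arbitrarily small radius with $|x-e|\le r^d$. In particular, $O\cap[0,1]$ is then dense in $[0,1]$.

\begin{lemma}\label{lem:short}
If $p>1+\lambda$, then $W_p=\varnothing$. If $1<p<1+\lambda$, then
\begin{enumerate}
\item[\textup{(a)}] $\dim_HW_p\le\sigma(p)$;
\item[\textup{(b)}] $O_{p,N}$ is $d$-dense for all $N\ge1$ and $0<d<\sigma(p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rank}, a cylinder of order $n$ whose right endpoint has rank $n-j$ is $p$-short if and only if
\begin{equation}\label{eq:short}
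 (p-1)n\le t_j .
\end{equation}
Along any sequence of $p$-short cylinders with $n\to\infty$, this forces $j\to\infty$, and therefore
\begin{equation}\label{eq:ratio}
 \limsup\frac nj\le\frac\lambda{p-1}.
\end{equation}
Since $n\ge j$, no such sequence exists when $p>1+\lambda$, and then $W_p=\varnothing$.

(a) Fix $s>s'>\sigma(p)$. Inequality \eqref{eq:ratio} gives $\limsup(n-j)/n\le p\sigma(p)$. Hence, for large $n$, every $p$-short cylinder of order $n$ ends at a point of rank at most $ps'n$. By Lemma~\ref{lem:rank}, there are $O(\beta^{ps'n})$ such cylinders. Each contributes to \eqref{eq:W} an interval of length at most $3\beta^{-pn}$. Since $\sum_n\beta^{ps'n}\beta^{-psn}<\infty$, we obtain $\HH^s(W_p)=0$.

(b) Let $j\to\infty$ along a sequence on which $t_j/j\to\lambda$, and put $k=\lfloor t_j/(p-1)\rfloor$ and $r=\beta^{-pk}$. Then $r\to0$ and $(k-j)/k\to p\sigma(p)>pd$. We may thus assume that $j\ge N$ and $k-j\ge pdk$. Given $x\in[0,1]$, let $e$ be the right endpoint of a cylinder of order $k-j$ containing $x$. Then
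\[
 |x-e|\le\beta^{-(k-j)}\le r^d .
\]
The rank $m$ of $e$ is at most $k-j$, so $n=m+j$ satisfies $N\le n\le k$, and \eqref{eq:short} holds. The cylinder of order $n$ ending at $e$ is therefore $p$-short, and $B(e,r)\subset B(e,\beta^{-pn})\subset O_{p,N}$.
\end{proof}

\section{Hausdorff measure and spectra}\label{sec:spectra}
The next lemma does not involve beta-expansions.

\begin{lemma}\label{lem:baire}
Let $0<d<1$, and let $Z=\bigcap_kO_k$ be a countable intersection of $d$-dense open sets. Then $\HH^d(U\cap Z)=\infty$ for every nonempty open interval $U\subset(0,1)$.
\end{lemma}
\begin{proof}
Suppose that $\HH^d(U\cap Z)<M<\infty$. For any $\varepsilon>0$, we can cover $U\cap Z$ by countably many open intervals $J_i\subset U$ with $|J_i|\le\varepsilon$ and $\sum|J_i|^d\le M$. Then $\sum|J_i|\le M\varepsilon^{1-d}$. Take $\varepsilon$ so small that $A=U\setminus\bigcup J_i$ has positive Lebesgue measure.

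Remove from $U$ every open interval that meets $A$ in a null set, and call the remainder $F$. The $J_i$ are among the intervals removed, so $F\cap Z=\varnothing$. Countably many of the removed intervals have the same union as all of them, so $|A\setminus F|=0$. Thus $F$ is nonempty and closed in $U$, and each of its nonempty relatively open subsets has positive measure.

Call the components of $U\setminus F$ \emph{gaps}. Each $J_i$ lies in a single gap, and each gap $G$ is, up to a null set, the union of the $J_i$ that it contains. Since $t\mapsto t^d$ is subadditive,
\[
 \sum_G|G|^d\le\sum_i|J_i|^d<\infty .
\]
The set $\{x\in F:\dist(x,G)\le|G|^d\}$ has measure at most $2|G|^d$. By the Borel--Cantelli lemma, almost every $x\in F$ belongs to only finitely many of these sets. Discard also the countably many endpoints of gaps. The remaining points $x$ are dense in $F$, and for each of them there is $\eta>0$ such that
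\begin{equation}\label{eq:far}
 \dist(x,G)>\min\{\eta,|G|^d\}\qquad\text{for every gap }G.
\end{equation}

Fix such a point $x$ and an index $k$. Choose $B(e,r)\subset O_k$ with $|x-e|\le r^d$, and with $r$ so small that $r^d\le\eta$ and $B(e,r)\subset U$. If this ball missed $F$, it would lie in a gap $G$ with $|G|\ge r$ and $\dist(x,G)\le r^d$, contrary to \eqref{eq:far}. So the ball meets $F$. As $r$ can be arbitrarily small, $x$ belongs to the closure of $O_k\cap F$.

Every $O_k\cap F$ is therefore open and dense in the locally compact space $F$. Baire's theorem gives $F\cap Z\ne\varnothing$, a contradiction.
\end{proof}

For $\lambda<\infty$, the following statement is Theorem~3.2 of \cite{N}.

\begin{theorem}\label{thm:main}
Let $\beta>1$, $0<\alpha\le1$ and $\lambda=\lambda(\beta)\in[0,\infty]$. Denote by $E_u$ the set of points of $[0,1]$ at which $\TT_{\beta,\alpha}$ has H\"older exponent $u$.
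\begin{enumerate}
\item If $\lambda=0$, then $E_\alpha=[0,1]$.
\item If $\lambda>0$, put $u_0=\alpha/(1+\lambda)$. Then $E_u=\varnothing$ for $u\notin[u_0,\alpha]$, and
\[
 \dim_HE_u=d(u):=\frac{(1+\lambda)u/\alpha-1}{\lambda}
 \qquad(u_0\le u\le\alpha),
\]
where $u_0=0$ and $d(u)=u/\alpha$ if $\lambda=\infty$. For $u_0<u<\alpha$ and every nonempty open interval $U\subset(0,1)$,
\[
 \HH^{d(u)}(U\cap E_u)=\infty .
\]
Moreover, $|E_\alpha|=1$, while $E_{u_0}$ is a dense $G_\delta$ subset of $[0,1]$ of dimension zero.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $W_p=\varnothing$ for $p>1+\lambda$, Proposition~\ref{prop:holder} gives $\alpha/(1+\lambda)\le h\le\alpha$. This settles the case $\lambda=0$ and the levels outside $[u_0,\alpha]$.

Let $\lambda>0$. Write $u=\alpha/q$ with $1\le q\le1+\lambda$, and put $d=d(u)=\sigma(q)$. With $p$ restricted to rational values, Proposition~\ref{prop:holder} gives
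\begin{align}
 \{h\le u\}&=\bigcap_{1<p<q}W_p=\bigcap_{1<p<q}\ \bigcap_{N\ge1}O_{p,N}
   &&\text{if }u<\alpha,\label{eq:le}\\
 \{h<u\}&\subset\bigcup_{q<p<1+\lambda}W_p
   &&\text{if }u>u_0.\notag
\end{align}
As $\sigma$ is continuous and strictly decreasing, Lemma~\ref{lem:short}(a) yields
\begin{equation}\label{eq:upper}
 \dim_H\{h\le u\}\le d\quad\text{if }u<\alpha,
 \qquad
 \HH^d(\{h<u\})=0\quad\text{if }u>u_0 .
\end{equation}

If $u_0<u<\alpha$, then $0<d<1$, and the open sets in \eqref{eq:le} are $d$-dense by Lemma~\ref{lem:short}(b). Lemma~\ref{lem:baire} gives $\HH^d(U\cap\{h\le u\})=\infty$. By \eqref{eq:upper}, it follows that $\HH^d(U\cap E_u)=\infty$ and $\dim_HE_u=d$.

If $u=\alpha$, then $d=1$, and \eqref{eq:upper} shows that $|E_\alpha|=1$.

If $u=u_0$, then $d=0$ and $E_u=\{h\le u\}$. The open sets in \eqref{eq:le} are dense in $[0,1]$ by Lemma~\ref{lem:short}(b), so $E_u$ is a dense $G_\delta$ by Baire's theorem. Its dimension is zero by \eqref{eq:upper}.
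\end{proof}

\begin{remark}
A variant of the examples in \cite[Section~4]{N} shows that $\lambda=\infty$ occurs. Let $\beta>1$ solve $\sum_{k\ge1}\beta^{-k!}=1$, and put $R_j=\sum_{k\ge1,\,k!>j}\beta^{j-k!}$. Since $\beta^{-1}+\beta^{-2}<1$, we have $0<R_j\le\beta^{-1}/(1-\beta^{-2})<1$ for $j\ge1$. Also $R_0=1$ and $\beta R_j-R_{j+1}\in\{0,1\}$, so $R_j=\widetilde T^j(1)$. Hence $t_{k!}=k\cdot k!+O(1)$, and the spectrum is $u/\alpha$ on $[0,\alpha]$.
\end{remark}

\section{Comparison with the proof of Nicolay}\label{sec:comparison}
Several elementary ingredients come from \cite{N} and have been reproved above. Inequality \eqref{eq:chord} is Lemma~1.3 of that paper, and our Lemma~\ref{lem:rank} rephrases the length formula and the count in its Lemma~3.1. The natural covering behind Lemma~\ref{lem:short}(a) appears there as well, as does the passage from $\{h\le u\}$ to $\{h=u\}$ by removing an $\HH^d$-null set. The two proofs differ in three places.

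First, the lower bound for the exponent in \cite{N} estimates all terms of the series by the same power of $|y-x|$. This takes a case analysis on the intervals containing $x$ and $y$, and then a truncation depending on $|y-x|$. Here the single estimate \eqref{eq:slope} is summed as a geometric series.

Second, the balls used in \cite{N} are centred at the right endpoints of the full cylinders of a given order $m$, those of length exactly $\beta^{-m}$. Their spacing is controlled by a theorem of Bugeaud and Wang \cite{BW}. We use the right endpoints of all cylinders of order $m$, which are trivially at most $\beta^{-m}$ apart. This is possible because, for fixed $j$, lowering the rank only makes \eqref{eq:short} easier to satisfy. Since \eqref{eq:le} is an intersection over $p<q$, the radii also need no adjustment to the critical exponent.

Third, the infinite Hausdorff measure is obtained in \cite{N} by quoting the mass transference principle, whose proof in \cite{BV} constructs a Cantor subset and a measure on it. Lemma~\ref{lem:baire} proves what is needed directly, using the fact that an interval which misses a closed subset of the line lies in one of its gaps.

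\end{document}
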